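\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\GL{\mathbf{GL}}
\newcommand\OO{\mathcal O}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Linear and Galois relative discrete series]
{A short construction of relative discrete series for the linear and Galois quotients of $p$-adic $\mathbf{GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 22E35}
\keywords{$p$-adic symmetric space, relative discrete series, linear recurrence}

\begin{abstract}
We give a short proof of Smith's theorem that a product of pairwise inequivalent distinguished discrete series is a relative discrete series for $\mathbf{GL}_{n/2}(F)\times\mathbf{GL}_{n/2}(F)\backslash\mathbf{GL}_n(F)$ or for $\mathbf{GL}_n(F)\backslash\mathbf{GL}_n(E)$. Linear algebra reduces square integrability to the convergence to zero of certain sequences, and these sequences satisfy contracting linear recurrences. No general theory of $p$-adic symmetric spaces is needed, and the residual characteristic is arbitrary.
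\end{abstract}
\maketitle

\section{Introduction}

Fix a finite extension $F$ of $\mathbb Q_p$ and an integer $n\geq 2$. We consider two symmetric spaces $H\backslash G$.
\begin{enumerate}
\item In the \emph{linear case}, $n$ is even, $G=\GL_n(F)$ and $H\cong\GL_{n/2}(F)\times\GL_{n/2}(F)$.
\item In the \emph{Galois case}, $E$ is a quadratic extension of $F$, $G=\GL_n(E)$ and $H\cong\GL_n(F)$.
\end{enumerate}
A representation $(\pi,V)$ of $G$ is $H$-distinguished if it carries a nonzero $H$-invariant linear form $\lambda$. The functions $\varphi_{\lambda,v}(g)=\lambda(\pi(g)v)$, for $v\in V$, are its relative matrix coefficients. If they are square integrable modulo $H$ and the centre for every such $\lambda$, then $\pi$ is called $H$-relatively square integrable. If $\pi$ is also irreducible, it is a relative discrete series representation.

For odd $p$, Smith \cite[Theorem 6.3]{Smith} constructed a family of such representations by parabolic induction. His proof rests on the Relative Casselman's Criterion of Kato and Takano \cite[Theorem 4.7]{KT10}. That criterion depends in turn on the polar decomposition of symmetric spaces \cite{BO,DS} and on the invariant forms $r_P\lambda$ that Kato--Takano and Lagier build on Jacquet modules from canonical lifts \cite{KT08,Lagier}. The same family later appeared in the explicit Plancherel formulas of Beuzart-Plessis \cite{BP} and Duhamel \cite{Duhamel}. These describe the entire spectrum, at the cost of a long analysis of zeta integrals and Plancherel densities.

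Our aim is a direct proof of Smith's theorem. We write $G_d$ and $H_d$ for the groups above with $d$ in place of $n$.

\begin{thm*}[Theorem \ref{main}]
Let $n=n_1+\dots+n_k$, with every $n_i$ even in the linear case. Let $\tau_1,\dots,\tau_k$ be pairwise inequivalent, where $\tau_i$ is an $H_{n_i}$-distinguished discrete series representation of $G_{n_i}$. Then $\pi=\tau_1\times\dots\times\tau_k$ is irreducible, $H$-distinguished and $H$-relatively square integrable. If $k\geq2$, then $\pi$ is not a discrete series representation of $G$.
\end{thm*}

The proof works with the values of $\lambda$ itself and never determines an asymptotic expansion. On a cone in the diagonal torus, the normalized coefficients of a given level form a finite-dimensional space that is stable under translation. In such a space, convergence to zero along the edges of the cone forces exponential decay on the whole cone. Along each edge, the coefficients eventually satisfy a linear recurrence whose characteristic roots lie in the open unit disc.

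This replaces the criterion of Kato and Takano and the theory behind it. It also removes the need for multiplicity one, for the structure theory of $\theta$-split and $\theta$-elliptic subgroups, and for the comparison of dominant cones in \cite[\S8]{Smith}. The geometry required is a Gaussian elimination and an application of Nakayama's Lemma. Beyond the basics of smooth representations, we quote four classical results about $\GL_n$. They are stated in \S\ref{sec-quoted}, and all four are used in \cite{Smith} as well.

\begin{rmk}
Several ideas are borrowed. The use of regularity and self-duality to discard the unitary exponents, in Step 2 of Proposition \ref{prop-edge}, is Smith's \cite[\S8]{Smith}. Lemma \ref{lem-polar} is a case of the polar decomposition of \cite{BO,DS}; see also \cite{Offen04}. Lemma \ref{lem-wave} is a form of the wavefront lemma and of the volume formula in \cite[Lemma 4.6]{KT08} and \cite[Lemma 2.5]{KT10}; see also \cite[\S5.3]{SV}. Letting a cone act on a finite-dimensional space of fixed vectors goes back to the group case \cite[\S4]{Casselman}. The closed orbit integral of Lemma \ref{lem-closed} is standard \cite[Proposition 7.1]{Offen17}. What we contribute is the short passage from these ideas to the theorem, together with elementary proofs of the two geometric lemmas.
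\end{rmk}

Section \ref{sec-notation} fixes notation and lists the quoted results. Section \ref{sec-geometry} contains the two geometric lemmas, and Section \ref{sec-criterion} the reduction to the edges of the cone. The theorem is proved in Section \ref{sec-main}, apart from the recurrence, which is established in Section \ref{sec-edge}.

\section{Notation and conventions}\label{sec-notation}

\subsection{The linear and Galois cases}
We treat both cases at once. In the linear case put $E=F$ and $\bar x=x$. In the Galois case let $x\mapsto\bar x$ be the conjugation of $E/F$. Let $\OO$ be the ring of integers of $E$, let $|\cdot|_E$ be its normalized absolute value, and let $\varpi$ be a uniformizer of $F$. Put $G_d=\GL_d(E)$ and
\[
J_d(x_1,\dots,x_d)=(\bar x_d,\dots,\bar x_1),\qquad \theta_d(g)=J_d\,g\,J_d\quad(g\in G_d).
\]
Let $H_d$ be the group of fixed points of $\theta_d$, that is, the centralizer of $J_d$. We drop the subscript when $d=n$.

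Let $X_d$ be the set of additive maps $j\colon E^d\to E^d$ with $j^2=1$ and $j(ax)=\bar a\,j(x)$ for $a\in E$. In the linear case we take $d$ even and also require $j$ to have trace zero. Then $X_d$ is the $G_d$-conjugacy class of $J_d$. Indeed, in the linear case both eigenspaces of $j$ have dimension $d/2$, and in the Galois case the fixed vectors of $j$ are an $F$-form of $E^d$. In particular, $H$ is conjugate to the subgroup named in the introduction.

The centre of $G$ has compact image in $H\backslash G$. So, for a representation with unitary central character, relative square integrability just means that the functions $\varphi_{\lambda,v}$ lie in $L^2(H\backslash G)$. We write $\vol$ for an invariant measure on $H\backslash G$.

\subsection{Quoted results}\label{sec-quoted}
Representations are smooth and complex, and discrete series are irreducible and unitary. Parabolic induction, written $\iota_Q^G$ or $\times$, and Jacquet modules are normalized. The Jacquet module of type $(a,b,c)$ is taken along the block upper triangular subgroup with these block sizes, which are allowed to be zero. For a representation $\rho$ of $G_d$, let $\rho^*$ be the contragredient of $\rho\circ\theta_d$. Since $\theta_d$ differs from $g\mapsto\bar g$ by an inner automorphism, $(\rho_1\times\rho_2)^*\cong\rho_1^*\times\rho_2^*$.

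\begin{enumerate}
\item[(A)] \emph{The Geometric Lemma} \cite[2.12]{BZ}. Let $\tau_1,\dots,\tau_k$ be irreducible. The Jacquet module of type $(a,b,c)$ of $\tau_1\times\dots\times\tau_k$ has a finite filtration whose quotients have the form
\[
(\alpha_1\times\dots\times\alpha_k)\otimes(\beta_1\times\dots\times\beta_k)\otimes(\gamma_1\times\dots\times\gamma_k).
\]
Here $\alpha_i\otimes\beta_i\otimes\gamma_i$ is an irreducible subquotient of a Jacquet module of $\tau_i$ of some type $(a_i,b_i,c_i)$, and $\sum_i(a_i,b_i,c_i)=(a,b,c)$.

\item[(B)] \emph{Casselman's Criterion} \cite[Theorem 4.4.6]{Casselman}. Let $\tau$ be a discrete series representation, and suppose that at least two of $a,b,c$ are nonzero. Then $\diag(\varpi1_a,1_b,\varpi^{-1}1_c)$ acts on each irreducible subquotient of the Jacquet module of $\tau$ of type $(a,b,c)$ by a scalar of modulus less than one.

\item[(C)] \emph{Products of discrete series} \cite[Theorems 9.3 and 9.7]{Zel}. A product $\tau_1\times\dots\times\tau_k$ of discrete series is irreducible, and it determines its factors up to order and equivalence.

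\item[(D)] \emph{Self-duality} \cite[Theorem 1.1]{JR}, \cite[Proposition 12]{Flicker}. Let $\rho$ be an irreducible $H_d$-distinguished representation of $G_d$, with $d$ even in the linear case. Then $\rho^*\cong\rho$.
\end{enumerate}

\section{The symmetric space and a cone in the diagonal torus}\label{sec-geometry}

Put $m=\lfloor n/2\rfloor$. Let $S$ be the monoid generated by the elements
\[
s_r=\diag(\varpi1_r,\,1_{n-2r},\,\varpi^{-1}1_r),\qquad 1\leq r\leq m.
\]
Let $\delta$ be the modular character of the upper triangular Borel subgroup.

\begin{lem}\label{lem-polar}
There is a compact set $C\subset G$ such that $G=HSC$.
\end{lem}

\begin{proof}
The set $X_d$ is closed in $\End_F(E^d)$ and is a single $G_d$-orbit, so the orbit map is open by Baire's theorem. The elements of $X_d$ that preserve $\OO^d$ form a compact set. Hence they all have the form $c^{-1}J_dc$ with $c$ in a fixed compact set $C_d\subset G_d$.

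Let $g\in G$ and put $j=g^{-1}Jg$. Suppose that $j$ does not preserve $\OO^n$. Choose a standard basis vector $e$ and a coordinate form $\ell$ that maximize $|\ell(je)|_E$, and put $t=\ell(je)^{-1}$. Then $|t|_E<1$ and $tj$ preserves $\OO^n$. So the vector $f=t\,j(e)$ and the linear form $\ell'(x)=\overline{\ell(t\,j(x))}$ are integral. We have $jf=\bar te$, and
\[
\ell(f)=\ell'(e)=1,\qquad |\ell'(f)|_E\leq|t|_E^2<1.
\]
Thus $(\ell,\ell')$ maps $\OO f+\OO e$ isomorphically onto $\OO^2$, and
\[
\OO^n=\OO f\oplus\Lambda\oplus\OO e,\qquad \Lambda=\{x\in\OO^n:\ell(x)=\ell(jx)=0\}.
\]
The space $E\Lambda$ is $j$-stable, and in the linear case $j$ has trace zero on it. Repeat the step with $\Lambda$ in place of $\OO^n$, until the remaining lattice is preserved by $j$. Since $tj$ preserves $\Lambda$, the value of $|t|_E$ does not decrease from one step to the next.

After $l\geq0$ steps we have a basis $b_1,\dots,b_n$ of $\OO^n$ with
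\[
jb_i=\bar t_i\,b_{n+1-i}\quad(1\leq i\leq l),\qquad |t_1|_E\leq\dots\leq|t_l|_E<1,
\]
such that $j$ acts on the middle $d=n-2l$ vectors by $c^{-1}J_dc$ for some $c\in C_d$. Let $\kappa\in\GL_n(\OO)$ have columns $b_i$. Write $t_i=\varpi^{2\nu_i}y_i$ with $|\varpi|_E^2<|y_i|_E\leq1$, so that $\nu_1\geq\dots\geq\nu_l\geq0$. Put
\[
s=\diag(\varpi^{\nu_1},\dots,\varpi^{\nu_l},1_d,\varpi^{-\nu_l},\dots,\varpi^{-\nu_1})\in S,
\qquad y=\diag(y_1,\dots,y_l,c,1_l).
\]
The involutions $\kappa^{-1}j\kappa$ and $(sy)^{-1}J(sy)$ agree on the first $n-l$ standard basis vectors, and hence everywhere. Therefore $g\in Hsy\kappa^{-1}$, and $y\kappa^{-1}$ lies in a compact set independent of $g$.
\end{proof}

By a \emph{congruence subgroup} we mean a group $K=1+\varpi^aR$, where $R=M_n(\OO)$ and $a\geq1$. Let $K^-$ be its lower triangular subgroup and $K^+$ its upper unitriangular subgroup. Then $K=K^+K^-$, and
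\begin{equation}\label{eq-contract}
sK^+s^{-1}\subset K^+,\qquad s^{-1}K^-s\subset K^-\qquad(s\in S).
\end{equation}

\begin{lem}\label{lem-wave}
Let $K$ be a congruence subgroup and let $s\in S$. Then
\[
HKsK=HsK^-\qquad\text{and}\qquad \vol(H\backslash HsK)\leq\delta(s)^{-1}\vol(H\backslash HK).
\]
\end{lem}

\begin{proof}
Let $R^\theta\subset R$ consist of the matrices that commute with $J$, and $R^-\subset R$ of the lower triangular matrices. If $x\in R$ is upper triangular, then $JxJ\in R^-$ and $x+JxJ\in R^\theta$. Hence $R=R^\theta+R^-$. Let $\kappa\in K$. As $\kappa\equiv1$ modulo $\varpi$, Nakayama's Lemma over the integers of $F$ gives $R=R^\theta\kappa+R^-$. So we may write $\kappa-1=\varpi^a(y-x\kappa)$ with $x\in R^\theta$ and $y\in R^-$, which says that
\[
(1+\varpi^ax)\kappa=1+\varpi^ay.
\]
Thus $HK=HK^-$, and \eqref{eq-contract} gives
\[
HKsK=HKsK^-=HK^-sK^-=HsK^-.
\]
In particular $HsK=HsK^-$. Its right translate $H(sK^-s^{-1})$ is a union of $[sK^-s^{-1}:K^-]=\delta(s)^{-1}$ right translates of $HK$, which proves the inequality.
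\end{proof}

\section{Distinguished representations and square integrability}\label{sec-criterion}

Let $(\pi,V)$ be an admissible representation of $G$ and let $\lambda\in\Hom_H(\pi,1)$. For $v\in V$, define a function on $S$ by
\[
f_v(s)=\delta(s)^{-1/2}\lambda(\pi(s)v).
\]

\begin{prop}\label{prop-criterion}
Suppose that $f_v(s_r^\nu)\to0$ as $\nu\to\infty$, for every $v\in V$ and every $1\leq r\leq m$. Then $\varphi_{\lambda,v}\in L^2(H\backslash G)$ for every $v\in V$.
\end{prop}

\begin{proof}
Fix a congruence subgroup $K$, and consider the finite-dimensional space $\mathcal F=\{f_v:v\in V^K\}$. If $w\in V$ is fixed merely by $K^-$, then $\varphi_{\lambda,w}$ is constant on each set $sK$, $s\in S$, by Lemma \ref{lem-wave}. Averaging $w$ over $K$ therefore does not change $f_w$, and so $f_w\in\mathcal F$. By \eqref{eq-contract}, this applies to $w=\pi(s_r)v$ for $v\in V^K$. It follows that the commuting shifts
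\[
(T_rf)(s)=f(ss_r),\qquad 1\leq r\leq m,
\]
preserve $\mathcal F$. For $v\in V^K$ and $s\in S$, the hypothesis gives
\[
(T_r^\nu f_v)(s)=\delta(s)^{-1/2}f_{\pi(s)v}(s_r^\nu)\longrightarrow0.
\]
So every eigenvalue of $T_r$ on $\mathcal F$ has modulus less than one. Hence there is $\epsilon<1$ such that, for each $f\in\mathcal F$,
\[
f(s_1^{\nu_1}\cdots s_m^{\nu_m})=(T_1^{\nu_1}\cdots T_m^{\nu_m}f)(1)=O(\epsilon^{\nu_1+\dots+\nu_m}).
\]
By the volume bound of Lemma \ref{lem-wave}, we obtain
\begin{equation}\label{eq-L2}
\int_{H\backslash HSK}|\varphi_{\lambda,v}|^2\leq\vol(H\backslash HK)\sum_{s\in S}|f_v(s)|^2<\infty\qquad(v\in V^K).
\end{equation}

Now let $v\in V$ be arbitrary and let $C$ be as in Lemma \ref{lem-polar}. The set $\pi(C)v$ is finite, so it is fixed by some congruence subgroup $K$. Cover $C$ by finitely many cosets $Kc$ with $c\in C$. The sets $HSKc$ cover $G$, and \eqref{eq-L2}, applied to $\pi(c)v$, shows that $\varphi_{\lambda,v}$ is square integrable on each of them modulo $H$.
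\end{proof}

\section{Construction of relative discrete series}\label{sec-main}

Let $E^n=W_1\oplus\dots\oplus W_k$ be a decomposition into $J$-stable subspaces of dimensions $n_i\geq1$. In the linear case, assume that $J$ has trace zero on each $W_i$. Let $L=\prod_i\GL(W_i)$, and let $Q$ be the stabilizer of the flag $W_1\subset W_1\oplus W_2\subset\cdots$. Both groups are $\theta$-stable. Choosing a basis of $W_i$ in which $J$ acts as $J_{n_i}$, we identify $L$ with $\prod_iG_{n_i}$ and $L^\theta$ with $\prod_iH_{n_i}$. Every partition allowed in the introduction arises in this way, because $J_{n_1}\oplus\dots\oplus J_{n_k}$ belongs to $X_n$.

An irreducible representation $\tau=\tau_1\otimes\dots\otimes\tau_k$ of $L$ is $L^\theta$-distinguished exactly when each $\tau_i$ is $H_{n_i}$-distinguished. It is \emph{regular} if no nontrivial element of $N_G(L)/L$ fixes its class, that is, if the $\tau_i$ are pairwise inequivalent. We have $\iota_Q^G\tau\cong\tau_1\times\dots\times\tau_k$.

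\begin{rmk}
These pairs $(Q,L)$ include all those of \cite[Theorem 6.3]{Smith}. The involution and the maximal $F$-split torus $A_0$ used there are our $\theta$ and the diagonal torus; in the Galois case one first conjugates by the element called $\gamma$ there. The centralizer $L_0$ of $A_0^\theta$ is then the Levi subgroup attached to the spaces $Ee_i+Ee_{n+1-i}$, where $(e_i)$ is the standard basis. A standard-$\theta$-elliptic Levi subgroup contains $L_0$ by definition, so its blocks $W_i$ are sums of these spaces.
\end{rmk}

\begin{lem}\label{lem-closed}
If $\tau$ is $L^\theta$-distinguished, then $\iota_Q^G\tau$ is $H$-distinguished.
\end{lem}

\begin{proof}
The group $Q^\theta$ is the parabolic subgroup of $H$ that stabilizes the induced flags on the two eigenspaces of $J$ (linear case) or on its fixed space (Galois case). For $(g_i)\in L^\theta$ we have
\[
\delta_Q(g_1,\dots,g_k)=\prod_{i<i'}|\det g_i|_E^{\,n_{i'}}\,|\det g_{i'}|_E^{-n_i}.
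\]
The same formula computes $\delta_{Q^\theta}$ once each $n_i$ is replaced by $n_i/2$ (linear case), or $|\cdot|_E$ by $|\cdot|_F=|\cdot|_E^{1/2}$ (Galois case). Hence $\delta_{Q^\theta}=\delta_Q^{1/2}$ on $Q^\theta$.

Let $\mu\in\Hom_{L^\theta}(\tau,1)$ be nonzero. For $\phi$ in the space of $\iota_Q^G\tau$, the function $h\mapsto\mu(\phi(h))$ transforms under $Q^\theta$ by $\delta_{Q^\theta}$. Therefore
\[
\lambda(\phi)=\int_{Q^\theta\backslash H}\mu(\phi(h))\,dh
\]
is an $H$-invariant form. Choose $\phi$ with $\mu(\phi(1))=1$. The cosets $Q^\theta h$ on which $\mu(\phi(h))$ is not a positive real number form a compact set, whose image in $Q\backslash G$ misses the base point. Multiply $\phi$ by the characteristic function of a compact open neighbourhood of the base point that avoids this image. The integrand becomes nonnegative and is positive at $1$, so $\lambda\neq0$.
\end{proof}

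\begin{thm}\label{main}
Let $\tau$ be a regular $L^\theta$-distinguished discrete series representation of $L$. Then $\pi=\iota_Q^G\tau$ is irreducible, $H$-distinguished and $H$-relatively square integrable. If $Q\neq G$, then $\pi$ is not a discrete series representation of $G$.
\end{thm}

\begin{proof}
By (C), $\pi$ is irreducible, and it is not a discrete series representation when $k\geq2$. It is distinguished by Lemma \ref{lem-closed}. By (D) and regularity, $\tau_i\not\cong\tau_{i'}^*$ whenever $i\neq i'$. Proposition \ref{prop-edge} below then shows that every $\lambda\in\Hom_H(\pi,1)$ satisfies the hypothesis of Proposition \ref{prop-criterion}.
\end{proof}

\section{Jacquet modules and linear recurrences}\label{sec-edge}

\begin{prop}\label{prop-edge}
Let $\tau_1,\dots,\tau_k$ be discrete series with $\tau_i\not\cong\tau_{i'}^*$ for $i\neq i'$. Let $\pi=\tau_1\times\dots\times\tau_k$, a representation of $G$ with space $V$, and let $\lambda\in\Hom_H(\pi,1)$. Then $f_v(s_r^\nu)\to0$ as $\nu\to\infty$, for all $v\in V$ and $1\leq r\leq m$.
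\end{prop}

\begin{proof}
Write $s=s_r$ and $A=\delta(s)^{-1/2}\pi(s)$, so that $f_v(s^\nu)=\lambda(A^\nu v)$. Let $P=MN$ be the block upper triangular subgroup of type $(r,n-2r,r)$, and put
\[
D=\{\diag(g,1_{n-2r},\theta_r(g)):g\in G_r\}\subset M\cap H.
\]
Let $V'$ be the span of the vectors $\pi(x)v-v$ with $x\in N\cup D$ and $v\in V$. The element $s$ is central in $M$, we have $\delta_P(s)=\delta(s)$, and $\delta_P$ is trivial on $D$. So $V/V'$ is the space of $D$-coinvariants of the Jacquet module $\pi_N$, and $A$ acts on it as $\pi_N(s)$.

\smallskip
\emph{Step 1. If $w\in V'$, then $\lambda(A^\nu w)=0$ for all large $\nu$.}
We may assume that $w=\pi(x)v-v$. If $x\in D$, then $s^\nu x=xs^\nu\in Hs^\nu$, and the claim is clear. If $x\in N$, choose a congruence subgroup $K$ that fixes $v$. For large $\nu$ we have $s^\nu xs^{-\nu}\in K$. Then $s^\nu x\in Ks^\nu\subset Hs^\nu K^-$ by Lemma \ref{lem-wave}, and the claim follows.

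\smallskip
\emph{Step 2. There is a monic polynomial $q$, with all its roots in the open unit disc, such that $q(A)V\subset V'$.}
Let $\alpha\otimes\beta\otimes\gamma$ be one of the quotients of $\pi_N$ given by (A). The element $s$ acts on it by a scalar $z=z_1\cdots z_k$, where $z_i$ is the scalar by which $\diag(\varpi1_{a_i},1_{b_i},\varpi^{-1}1_{c_i})$ acts on $\alpha_i\otimes\beta_i\otimes\gamma_i$. If only one of $a_i,b_i,c_i$ is nonzero, then $|z_i|=1$ because $\tau_i$ is unitary. Otherwise $|z_i|<1$ by (B).

Suppose that $|z|\geq1$. Then each $\tau_i$ lies entirely in one of the three blocks. So $\alpha$ and $\gamma$ are the products of the $\tau_i$ over two disjoint nonempty sets of indices. Both are irreducible by (C). A nonzero $D$-invariant form on $\alpha\otimes\beta\otimes\gamma$ would give a nonzero invariant pairing of $\alpha$ with $\gamma\circ\theta_r$, and hence $\alpha\cong\gamma^*$. By (C) again, we would have $\tau_i\cong\tau_{i'}^*$ for some $i\neq i'$, contrary to the hypothesis.

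Thus every quotient with $|z|\geq1$ has no nonzero $D$-coinvariants. The image in $V/V'$ of the filtration of $\pi_N$ is therefore a finite filtration, and $A$ acts on each of its nonzero quotients by a scalar $z$ with $|z|<1$. Let $q(X)$ be the product of the corresponding factors $X-z$.

\smallskip
The two steps give $\lambda(A^\nu q(A)v)=0$ for all large $\nu$. In other words, the sequence $\lambda(A^\nu v)$ eventually satisfies the linear recurrence with characteristic polynomial $q$. All roots of $q$ have modulus less than one, so the sequence tends to zero.
\end{proof}

\begin{rmk}
If every $\tau_i$ is supercuspidal, then $|z|=1$ for every quotient in Step 2, and $q=1$. The sequences $f_v(s_r^\nu)$ are then eventually zero, so the shifts $T_r$ are nilpotent and each $\varphi_{\lambda,v}$ has compact support modulo $H$. This recovers the relatively supercuspidal representations of \cite[\S6]{Smith}.
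\end{rmk}

\end{document}
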